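# SHARP $p$-NORM BOUNDS AND SAMPLE SIZES FOR LEAST SQUARES REGRESSION WITH $L_1$ REGULARIZATION

Claude

*Autonomous unpublished manuscript*

We determine how many samples the Lasso needs in order to estimate an approximately $k$-sparse vector in $R^d$ at the rate $k^{1/p}\lambda$ in $p$-norm. For $p\ge2$, the main bound of [*Ann. Statist.* **37** (2009) 2109–2144] calls for $n\gtrsim k^{2-2/p}\ln d$. We prove that $n\gtrsim k\ln d+k^{3/2-1/p}$ suffices for every isotropic sub-Gaussian random design, and that the 1-norm tail of the target can be removed from the bound. The result extends to general covariance matrices. The term $k^{3/2-1/p}$ is necessary for a mixture of two Gaussians, but it disappears for Gaussian designs and for designs with independent coordinates. In fixed design we find the exact worst-case order of the error, and show that for $k\le d^{1/2-\epsilon}$ no estimator can improve on the sample size $k^{2-2/p}\ln d$.

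*Key words and phrases.* Lasso, $p$-norm error, random design, sample size, feature selection, Gaussian coupling.

**1. Introduction.** Let $X\in R^{n\times d}$ have rows $\mathbf x_1^T,\dots,\mathbf x_n^T$ and columns $X_1,\dots,X_d$, and let $\mathbf y=X\bar\beta+\varepsilon$. We study the Lasso

$$\hat\beta\in\arg\min_{\beta\in R^d}\Big[\frac1{2n}\|X\beta-\mathbf y\|_2^2+\lambda\|\beta\|_1\Big],\qquad\lambda>0.\tag{1}$$

Write $r_k^{(p)}(\bar\beta)$ for the $p$-norm of $\bar\beta$ after its $k$ largest entries are deleted. Theorem 4.1 of Zhang [21], whose regularization parameter is our $2\lambda$, gives

$$\|\hat\beta-\bar\beta\|_p=O\big(k^{1/p}\lambda+r_k^{(p)}(\bar\beta)+r_k^{(1)}(\bar\beta)\,\ell^{1/p-1}\big)\tag{2}$$

under conditions on blocks of $X^TX$ of size about $\ell\ge k$. For a Gaussian matrix and $p\ge2$, these conditions are verified there when $n\gtrsim\ell^{2-2/p}\ln d$. That paper leaves open whether the third term can be improved, and asks for a fuller treatment of random design.

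We address both points. For isotropic designs, $k$-sparse targets and $n\gtrsim k\ln d$, our results are summarized below. Every order in the middle column is attained, for all $p\in[1,\infty]$.

| Design | Worst-case $p$-norm error | Samples for the rate $k^{1/p}\lambda$ |
|---|---|---|
| Random, independent coordinates | $k^{1/p}\lambda$ | $k\ln d$ |
| Random, arbitrary sub-Gaussian | $(k^{1/p}+k^{3/2}/n)\lambda$ | $k\ln d+k^{3/2-1/p}$ |
| Fixed Gaussian matrix, worst target | $(k^{1/p}+k\sqrt{\ln(d/k)/n})\lambda$ | $k\ln d+k^{2-2/p}\ln(d/k)$ |

The second row is the main result, proved for general covariances and nonsparse targets in Section 4. Section 5 treats fixed design, and Section 6 draws consequences for feature selection. Proofs are collected in Section 7.

**2. Related work.** For $p\le2$ the sample size $k\ln d$ is known to suffice [3, 5]. Lecué and Shang [12] recently obtained two-sided 2-norm bounds for Gaussian designs with diagonal covariance. The papers [3, 12] allow smaller $\lambda$ than we do, and our contribution concerns $p>2$.

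For $p>2$, there are bounds under mutual incoherence [13], under cone invertibility conditions [20], and for general random designs [15]. At $p=\infty$ they need about $k^2$ samples, up to logarithms. We know of no smaller exponent for general sub-Gaussian rows. With Gaussian rows and an exactly sparse target, $k\ln d$ samples suffice for support recovery [19] and for an $\infty$-norm bound [4, Theorem 5.1]. Our treatment of this case adapts the leave-one-out idea of [11].

Chen, Li, Tian and Zhu [8] attain the optimal $\infty$-norm error with $k\ln d$ samples for matrices with independent entries, using a three-stage estimator. They show that $k^2$ samples are needed if both target and noise may depend on $X$, and conjecture that the right order is $k^2\ln(d/k)$. They also ask whether the quadratic cost can be avoided when only the target depends on $X$. Section 5 addresses both questions for estimation. Our minimax argument uses a chi-square computation of the kind found in [17]. A lower bound of the same order is known for random designs with unknown covariance [7].

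Our random design lower bound exploits the bias of inverse sample covariance matrices, studied in [9]. The upper bound rests on a conditional Gaussian coupling. Its proof follows the exchangeable-pair method of Bonis [6], with Barker's acceptance probability [2] replacing truncation and Hermite expansion.

**3. Conditions on the design matrix.** Fix a symmetric matrix $\Sigma$ with $\mu I\preceq\Sigma\preceq I$, where $\mu>0$. Put

$$\hat A=X^TX/n,\qquad H=\Sigma-\hat A,\qquad\xi=X^T\varepsilon/n,\qquad\Delta=\hat\beta-\bar\beta .$$

The letters $c,C$ denote positive constants that depend only on $\mu$ and on the constant $K$ of Assumption 4.1. The constant $C_0$ has the same dependence and is taken sufficiently large.

DEFINITION 3.1. For $v\in R^d$, let

$$B(v)=\arg\min_\beta\Big[\tfrac12(\beta-\bar\beta)^T\Sigma(\beta-\bar\beta)-v^T\beta+\lambda\|\beta\|_1\Big],$$

and let $\mathcal B=\{B(v):\|v\|_\infty\le\lambda/2\}$. For an index set $S$ and an integer $m\ge1$, let

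$$\eta(S,m)=\max_{|T|\le2m}\|H_{S\cup T,S\cup T}\|_{\rm op}.$$

Thus $\mathcal B$ consists of the Lasso solutions for an ideal design with Gram matrix $\Sigma$ and noise level at most $\lambda/2$. We bound the Euclidean distance $\operatorname{dist}(\hat\beta,\mathcal B)$. This transfers to $\hat\beta$ any bound known for the ideal design, such as those of [20].

We measure sparsity by an integer $k\ge1$ satisfying

$$\sum_j\min(\bar\beta_j^2,\lambda^2)\le k\lambda^2.\tag{3}$$

Every $k$-sparse vector satisfies (3), which places no restriction on $r_k^{(1)}(\bar\beta)$.

PROPOSITION 3.1. *Assume (3), and let $M=\|\Sigma^{-1}\|_{\infty\to\infty}$. For all $b\in\mathcal B$ and $p\in[1,\infty]$,*

$$\|b-\bar\beta\|_p\le C\big[M^{(1-2/p)_+}k^{1/p}\lambda+r_k^{(p)}(\bar\beta)\big].$$

*If $\Sigma=I$, then for all $j$,*

$$\tfrac12\min(|\bar\beta_j|,\lambda)\le|b_j-\bar\beta_j|\le\tfrac32\min(|\bar\beta_j|,\lambda).\tag{4}$$

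**4. A sharp performance bound in random design.**

ASSUMPTION 4.1. *The pairs $(\mathbf x_i,\varepsilon_i)$ are i.i.d., with $\mathbf E\mathbf x_i\mathbf x_i^T=\Sigma$. There are $K\ge1$ and $\sigma\ge0$ such that, for all $v$ and $t$,*

$$\|v^T\mathbf x_i\|_{\psi_2}\le K\|v\|_2,\qquad\mathbf E[e^{t\varepsilon_i}|\mathbf x_i]\le e^{\sigma^2t^2/2},\qquad\mathbf E[\varepsilon_i^2|\mathbf x_i]\ge\sigma^2/K^2 .$$

The coordinates of $\mathbf x_i$ may be dependent, and the noise may be discrete, asymmetric or heteroscedastic. For $\delta\in(0,1)$, write $L=\ln(8d/\delta)$.

THEOREM 4.1. *Let Assumption 4.1 and (3) hold, and suppose that*

$$n\ge C_0kL,\qquad\lambda\ge C_0\sigma\sqrt{L/n}.\tag{5}$$

*With probability at least $1-\delta$, the estimator $\hat\beta$ has at most $Ck$ nonzero entries, and:*

(i) $\operatorname{dist}(\hat\beta,\mathcal B)\le Ck^{3/2}\lambda/n$;

(ii) *$\hat\beta\in\mathcal B$ if $n\ge Ck^{3/2}$;*

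(iii) *$\hat\beta\in\mathcal B$ if $\varepsilon_i$ is independent of $\mathbf x_i$, and $\mathbf x_i$ is centered and either Gaussian or has independent coordinates.*

COROLLARY 4.1. *On the event of Theorem 4.1, for all $p\in[1,\infty]$,*

$$\|\hat\beta-\bar\beta\|_p\le C\big[M^{(1-2/p)_+}k^{1/p}\lambda+r_k^{(p)}(\bar\beta)+k^{3/2}\lambda/n\big].$$

*In cases* (ii) *and* (iii) *the last term can be dropped. If in addition $\Sigma=I$, then $\hat\beta$ satisfies (4).*

The third term of (2) is gone, and the term that replaces it is harmless once $n\gtrsim k^{3/2-1/p}$. The next theorem shows that this replacement cannot be improved.

THEOREM 4.2. *For $1\le k<d$, there is a mixture of two centered Gaussian laws on $R^d$, with $\Sigma=I$ and $K$ an absolute constant, that has the following property. Let $S=\{2,\dots,k+1\}$ and $\bar\beta=2\lambda\mathbf 1_S$, let the noise be $N(0,\sigma^2)$ and independent of $X$, and assume (5). With probability at least $1-\delta$:*

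- *$\hat\beta_j\in[\lambda/2,3\lambda/2]$ for at least $3k/4$ indices $j\in S$;*
- *if $n\le k^{3/2}/20$, then $|\hat\beta_1|\ge k^{3/2}\lambda/(10n)$, although $\bar\beta_1=0$.*

*In particular, $\|\hat\beta-\bar\beta\|_p\ge c(k^{1/p}+k^{3/2}/n)\lambda$ for all $p$.*

Informally, shrinkage displaces the estimate by a vector of length $\sqrt k\lambda$. The first-order effect of $H$ on this vector averages out. The second-order effect has relative size $k/n$, and dependence among coordinates can concentrate it on one feature.

**5. Fixed design.** When the target may depend on $X$, the first-order effect survives. The upper bound below is deterministic and short, and is close in spirit to [20, 21]. The main point of this section is that it is optimal.

THEOREM 5.1. *Let $\ell\ge1$ be an integer with $\sum_j\min(|\bar\beta_j|,\lambda)\le\ell\lambda$. Suppose that $\|\xi\|_\infty\le\lambda/4$ and $\eta=\eta(\varnothing,\ell)\le\mu/400$. Then*

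$$\operatorname{dist}(\hat\beta,\mathcal B)\le96\mu^{-2}\eta\sqrt\ell\,\lambda,$$

*and for all $p\in[1,\infty]$,*

$$\|\hat\beta-\bar\beta\|_p\le C\big[M^{(1-2/p)_+}\ell^{1/p}\lambda+r_\ell^{(p)}(\bar\beta)+\eta\sqrt\ell\,\lambda\big].$$

For a standard Gaussian matrix with $n\ge C_0k\ln d$, we have $\eta(\varnothing,k)\le C\sqrt{k\ln(ed/k)/n}$ with probability at least $1-C/d$. This gives the upper bound in the third row of the table.

THEOREM 5.2. *Let $X$ have i.i.d. $N(0,1)$ entries, with $2\le k\le d/16$ and $n\ge C_0k\ln d$.*

(i) *With probability at least $1-C/d$, there is a $k$-sparse $v$ such that $\|\hat Av\|_\infty\le2$ and, for all $p$,*

$$\|v\|_p\ge c\big(k^{1/p}+k\sqrt{\ln(d/k)/n}\big).$$

*For the target $\bar\beta=\lambda v/4$, we have $\hat\beta=0$ whenever $\|\xi\|_\infty\le\lambda/4$.*

(ii) *Let $\varepsilon\sim N(0,\sigma^2I)$ be independent of $X$, let $0<\epsilon<1/2$, $k\le d^{1/2-\epsilon}$ and $d\ge d_0(\epsilon)$. With probability at least $1-Cd^{-\epsilon/2}$ over $X$, every estimator $\tilde\beta$ satisfies*

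$$\sup_{\|\bar\beta\|_0\le k}P\big(\|\tilde\beta-\bar\beta\|_\infty\ge c\,\epsilon\,\sigma k\ln d/n\ \big|\ X\big)\ge2/5 .$$

If the columns of $X$ have norm $O(\sqrt n)$, every estimator also incurs, for some $k$-sparse target, a $p$-norm error of at least $c\sigma k^{1/p}\sqrt{\ln(ed/k)/n}$ with probability at least $c$ [3, Theorem 7.1]. In the setting of (ii), the minimax rate for a typical fixed $X$ is therefore

$$\sigma\sqrt{\ln d/n}\,\big(k^{1/p}+k\sqrt{\ln d/n}\big),$$

and the Lasso attains it. So the condition $n\gtrsim k^{2-2/p}\ln d$ of [21] is necessary for every estimator. In particular, the quadratic cost in $\infty$-norm remains when only the target depends on $X$. The exponent $1/2$ in (ii) cannot be raised: for $n=2d$, ordinary least squares has $\infty$-norm error $O(\sigma\sqrt{\ln d/n})$ whatever $k$ is.

Part (i) proves the conjecture of [8] for estimation. The observation $\mathbf y=Xv$ arises both from the target $v$ without noise and from the target $0$ with $\|\xi\|_\infty\le2$. A guarantee $\|\tilde\beta-\bar\beta\|_\infty=O(\|\xi\|_\infty)$ for all targets and noises thus forces $\|v\|_\infty=O(1)$, that is, $n\gtrsim k^2\ln(d/k)$.

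**6. Feature selection.** Let $\operatorname{supp}_\alpha(\beta)=\{j:|\beta_j|>\alpha\}$. For $\Sigma=I$, the map $B(v)$ is soft thresholding of $\bar\beta+v$ at level $\lambda$. This immediately gives the following.

COROLLARY 6.1. *Let $\Sigma=I$. In case* (ii) *or* (iii) *of Theorem 4.1, with probability at least $1-\delta$,*

$$\operatorname{supp}_{3\lambda/2}(\bar\beta)\subset\operatorname{supp}_0(\hat\beta)\subset\operatorname{supp}_{\lambda/2}(\bar\beta),$$

*and all nonzero entries of $\hat\beta$ have the correct sign.*

In Theorem 4.2 with $n\le k^{3/2}/20$, the spurious coefficient has magnitude at least $2\lambda$, which exceeds most of the relevant estimated coefficients. No threshold applied to $\hat\beta$ then recovers the support. The sample size $k\ln d$ of [19] therefore does not extend to sub-Gaussian rows.

**7. Proofs.** Unmarked vector norms are Euclidean. We write $u_S$ both for the restriction of $u$ to $S$ and for its extension by zeros. Let $g\in\partial\|\hat\beta\|_1$ be the subgradient with $\hat A\Delta=\xi-\lambda g$. Comparing optimality conditions, and using strong convexity, we have

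$$\hat\beta=B(\xi+H\Delta),\qquad\|B(v)-B(v')\|\le\|v-v'\|/\mu.\tag{6}$$

We use Bernstein's inequality, Gaussian concentration and norm bounds for sub-Gaussian vectors without comment. We also use the following form of [16, Remark 5.40]. On a fixed subspace of dimension $r$, the bilinear form $H$ has norm at most $C\sqrt{(r+t)/n}$ with probability at least $1-2e^{-t}$, provided $r+t\le Cn$. By a union bound, for a fixed $S$,

$$\eta(S,m)\le C\sqrt{(|S|+m\ln(ed/m)+L)/n}\tag{7}$$

with probability at least $1-\delta/100$, as long as the right side is bounded. We call an event of this probability *likely*. Each proof intersects fewer than 100 likely events. The constants $C$ never depend on $C_0$.

7.1. *Some auxiliary results.* Let $F=\operatorname{supp}_\lambda(\bar\beta)$. Under (3), $|F|\le k$ and $\|\bar\beta_{F^c}\|\le\sqrt k\lambda$.

LEMMA 7.1. *Assume (3). If $\|v\|_\infty\le\lambda/2$ and $\|w\|\le C\sqrt k\lambda$, then $b=B(v+w)$ satisfies $\|b-\bar\beta\|\le C\sqrt k\lambda$ and $\|b\|_0\le Ck$.*

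PROOF. Put $u=b-\bar\beta_F$. Then $\Sigma u=v-\lambda g^*+w+\Sigma\bar\beta_{F^c}$ for some $g^*\in\partial\|b\|_1$. For $j\notin F$ we have $u_j(v_j-\lambda g_j^*)\le0$. Hence

$$\mu\|u\|^2\le\big(\tfrac32\sqrt k\lambda+\|w\|+\sqrt k\lambda\big)\|u\|,$$

which gives the first claim. If $b_j\ne0$, then $|(\Sigma(b-\bar\beta)-w)_j|\ge\lambda/2$. This can happen for at most $Ck$ indices. □

LEMMA 7.2. *Let $\eta=\eta(S,m)$ and $N(u)=\max(\|u\|,\|u_{S^c}\|_1/\sqrt m)$. Then $|u^THu|\le4\eta N(u)^2$. Moreover, $Hu=w'+w''$, where $w'_S=0$, the vector $w''$ has at most $m$ nonzero entries outside $S$, and*

$$\|w''\|\le2\eta N(u),\qquad\|w'\|_\infty\le2\eta N(u)/\sqrt m.$$

PROOF. Cut $S^c$ into blocks $T_1,T_2,\dots$ of size $m$, in decreasing order of $|u_j|$. Then

$$\|u_{S\cup T_1}\|+\sum_{r\ge2}\|u_{T_r}\|\le\|u\|+\|u_{S^c}\|_1/\sqrt m\le2N(u).$$

This gives the first claim, and also $\|(Hu)_{S\cup T}\|\le2\eta N(u)$ whenever $|T|\le m$. Let $T$ index the $m$ largest entries of $Hu$ outside $S$, and take $w''=(Hu)_{S\cup T}$. □

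LEMMA 7.3. *Let $b\in R^d$ and $g^*\in\partial\|b\|_1$, with $|g_j^*|\le1/2$ for $j\notin S$. Put $z=X^T(\mathbf y-Xb)/n-\lambda g^*$. Suppose that*

$$\|z\|_\infty\le\lambda/4,\qquad\|z_S\|\le\sqrt m\lambda/4,\qquad\eta=\eta(S,m)\le\mu/8.$$

*Then $u=\hat\beta-b$ satisfies $\|u\|\le2\|z_S\|/\mu$. The decomposition of $Hu$ in Lemma 7.2 satisfies $\|w'\|_\infty\le\lambda/8$ and $\|w''\|\le4\eta\|z_S\|/\mu$.*

PROOF. We have $\hat Au=z-\lambda(g-g^*)$. Each product $u_j(g_j-g^*_j)$ is nonnegative. For $j\notin S$ it is at least $|u_j|/2$, because $b_j=0$. Thus

$$0\le u^T\hat Au\le\|z_S\|\|u\|-\tfrac\lambda4\|u_{S^c}\|_1 .$$

It follows that $N(u)=\|u\|$. By Lemma 7.2, $u^T\hat Au\ge\mu\|u\|^2/2$, and all the claims follow. □

The next lemma replaces the noise term $\xi$ by a vector that is independent of the design.

LEMMA 7.4. *Let Assumption 4.1 hold with $\sigma>0$, and put $V=\mathbf E\varepsilon_1^2\mathbf x_1\mathbf x_1^T$. Let $S$ be a fixed set with $|S|\le Ck$. Suppose that $q\ge2$, $q^2\le k\le n$ and $\ln n\le2q$. On an enlarged probability space there is $\zeta\sim N(0,V/n)$, independent of $X$, such that*

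$$(\mathbf E\|\xi_S-\zeta_S\|^q)^{1/q}\le C\sigma k\sqrt q/n .$$

PROOF. Write $|Y|_q=(\mathbf E\|Y\|^q)^{1/q}$. We have $c\sigma^2I\preceq V\preceq\sigma^2I$. Let

$$h_i=(nV_{S,S})^{-1/2}\mathbf x_{i,S},\qquad W=\sum_ih_i\varepsilon_i,\qquad D_i=h_i(\varepsilon_i'-\varepsilon_i),$$

where, given $X$, the vector $\varepsilon'$ is an independent copy of $\varepsilon$. The $D_i$ are i.i.d. and symmetric, with $n\mathbf ED_iD_i^T=2I$. They satisfy

$$|v^TD_i|_8\le C\|v\|/\sqrt n,\qquad|D_i|_8\le C\sqrt{k/n},\qquad|D_i|_q\le C\sqrt{qk/n}.$$

For independent centered random vectors, [14, Theorem 4.1] gives

$$\Big|\sum_iY_i\Big|_q\le C\sqrt q\Big(\sum_i\mathbf E\|Y_i\|^2\Big)^{1/2}+Cq\Big(\sum_i\mathbf E\|Y_i\|^q\Big)^{1/q}.\tag{8}$$

Since $n^{1/q}\le e^2$, this yields $|W|_q\le C\sqrt{qk}$.

*Interpolation.* Let $G$ be an independent standard Gaussian vector in $R^S$, and put $U_s=W+\sqrt sG$. The path $U_s/\sqrt{1+s}$ runs from $W$ to $G$, with derivative $(G/\sqrt s-W)/(2(1+s)^{3/2})$. Given $X$, its law solves the continuity equation whose velocity is the conditional mean of this derivative given $U_s$. The $q$-Wasserstein length of such a curve is at most the integral of the $L^q$ norm of its velocity [1, Theorem 8.3.1].

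Choose optimal couplings measurably in $X$ [18, Corollary 5.22], and apply Minkowski's inequality. We obtain a vector $Z$ that is standard Gaussian given $X$, hence independent of $X$, with

$$|W-Z|_q\le\int_0^\infty\frac{R(s)\,ds}{2(1+s)^{3/2}},\qquad R(s)=\big|\mathbf E[W-G/\sqrt s\mid U_s,X]\big|_q .\tag{9}$$

For $s\le k/n$, the bound $R(s)\le C\sqrt{qk/s}$ contributes at most $Ck\sqrt{q/n}$ to (9).

*An exchange identity.* Fix $s>k/n$, and let $\phi$ be the density of $\sqrt sG$. For each $u$, the vector

$$D_i\,\frac{\phi(u-W)\,\phi(u-W-D_i)}{\phi(u-W)+\phi(u-W-D_i)}$$

changes sign when $\varepsilon_i$ and $\varepsilon_i'$ are exchanged. Its mean given $X$ is therefore zero. Put $\alpha_i=D_i^TG/\sqrt s$ and $\rho_i=\|D_i\|^2/(2s)$. At $u=U_s$ the ratio $\phi(u-W-D_i)/\phi(u-W)$ equals $e^{\alpha_i-\rho_i}$. Hence

$$\mathbf E[D_i+T_i\mid U_s,X]=0,\qquad\text{where }T_i=D_i\tanh\frac{\alpha_i-\rho_i}2 .$$

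Also $\mathbf E[\sum_iD_i\mid X,\varepsilon,G]=-W$. By Jensen's inequality,

$$R(s)\le\Big|\sum_iT_i-G/\sqrt s\Big|_q .$$

Given $G$, the $T_i$ are i.i.d. We bound their mean and their fluctuation separately, dropping the index $i$.

*The mean.* By symmetry of $D$, we have $\mathbf E[T|G]=\mathbf E[D\psi|G]$, where

$$\psi=\frac12\int_{(\rho-\alpha)/2}^{(\rho+\alpha)/2}(1-\tanh^2t)\,dt .$$

Since $\tanh^2t\le\min(1,t^2)$, we have $|\psi-\alpha/2|\le|\alpha|(\alpha^2+\rho)$. Moreover, $n\mathbf E[D\alpha/2|G]=G/\sqrt s$. Testing against a unit vector and using Hölder's inequality gives

$$\big\|n\mathbf E[T|G]-G/\sqrt s\big\|\le C\,\frac{\|G\|(\|G\|^2+k)}{ns^{3/2}} .$$

The $L^q$ norm of the right side is at most $Ck^{3/2}/(ns^{3/2})$. Its integral over $s>k/n$ is at most $Ck/\sqrt n$.

*The fluctuation.* We have $\|T\|\le\|D\|\min(1,|\alpha|+\sqrt\rho)$. Therefore

$$n\mathbf E[\|T\|^2|G]\le Ck(\|G\|^2+k)/(ns).$$

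Apply (8) given $G$, using $\|T\|\le\|D\|$ in its second term. This gives

$$\Big|\sum_i(T_i-\mathbf E[T_i|G])\Big|_q\le Ck\sqrt{\frac q{ns}}+Cq^{3/2}\sqrt{\frac kn}\le Ck\sqrt{\frac qn}\,(s^{-1/2}+1),$$

where the last step uses $q^2\le k$.

Substituting in (9), we find $|W-Z|_q\le Ck\sqrt{q/n}$. Now $\xi_S=(V_{S,S}/n)^{1/2}W$. Set $\zeta_S=(V_{S,S}/n)^{1/2}Z$, and draw $\zeta_{S^c}$ from its Gaussian conditional law using fresh randomness. □

7.2. *Proof of Proposition 3.1.* The optimality condition gives $\|b-\bar\beta\|_\infty\le\frac32M\lambda$. For $p\ge2$, interpolate between this and the 2-norm bound of Lemma 7.1. For $p<2$, apply Hölder's inequality on the union of $\operatorname{supp}_0(b)$ and the $k$ largest coordinates of $\bar\beta$. That set has at most $Ck$ elements, and the remaining coordinates contribute at most $r_k^{(p)}(\bar\beta)$. Finally, (4) is immediate from the soft thresholding formula. □

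7.3. *Proof of Theorem 4.1.* We may assume $k\le d$. Put

$$\kappa=(\sigma+\sqrt k\lambda)\sqrt{L/n}.$$

By (5), $\kappa/\lambda$ is as small as we wish when $C_0$ is large.

*Step 1: a surrogate solution.* Let $\zeta\sim N(0,V/n)$, with $V$ as in Lemma 7.4. Put

$$b=B(\zeta),\qquad\Delta^*=b-\bar\beta,\qquad f=\Sigma\Delta^*,\qquad g^*=(\zeta-f)/\lambda\in\partial\|b\|_1 .$$

By (6), each $f_j$ is a $\mu^{-1}$-Lipschitz function of $\zeta$. It is therefore likely that $\|\zeta\|_\infty$ and $\|f-\mathbf Ef\|_\infty$ are both at most $C\kappa\le\lambda/16$.

Define the deterministic set $S=\{j:|\mathbf Ef_j|>\lambda/4\}$. On the event just described, Lemma 7.1 gives $\|f\|\le\|\Delta^*\|\le C\sqrt k\lambda$, while $|f_j|\ge\lambda/8$ on $S$. Thus $|S|\le Ck$. On the same event, $|g_j^*|\le1/2$ for $j\notin S$.

*Step 2: the coupling.* If $k\le\sqrt{nL}$ or $\sigma=0$, take $\zeta$ independent of the data. Otherwise (5) gives $k\ge L^2$ and $\ln n\le2\ln k\le2L$. We then take $\zeta$ from Lemma 7.4 with $q=L$. By Markov's inequality, it is likely that

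$$\|\xi_S-\zeta_S\|\le C\sigma k\sqrt L/n\le Ck\lambda/\sqrt n.\tag{10}$$

In both cases, $\Delta^*$ is independent of $X$.

*Step 3: perturbation.* The vector $z$ of Lemma 7.3 is $z=\xi-\zeta+H\Delta^*$. Let $m=\lceil k/L\rceil$, so that $(k+L)/2\le mL\le k+L$. With $\theta=\sqrt{(k+L)/n}$, the following bounds are likely:

$$\begin{gathered}\|\xi\|_\infty,\ \|H\Delta^*\|_\infty\le C\kappa\le\lambda/16,\qquad\eta(S,m)\le C\theta,\\ \|\xi_S\|,\ \|\zeta_S\|\le C\sigma\theta,\qquad\|(H\Delta^*)_S\|\le C\sqrt k\lambda\theta .\end{gathered}\tag{11}$$

For the terms involving $H\Delta^*$, we condition on $\zeta$. The first follows from Bernstein's inequality, and the second from the subspace bound on the span of $\Delta^*$ and $R^S$.

By (11), $\|z_S\|\le C(\sigma+\sqrt k\lambda)\theta\le C\kappa\sqrt m$. So Lemma 7.3 applies, and (6) becomes

$$\hat\beta=B(v+w''),\qquad v=\xi+H\Delta^*+w',\qquad\|v\|_\infty\le\lambda/4,\qquad\|w''\|\le C\theta\|z_S\| .$$

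If $k\le\sqrt{nL}$ or $\sigma=0$, then

$$\|w''\|\le C\theta^2(\sigma+\sqrt k\lambda)\le C\kappa+Ck^{3/2}\lambda/n.$$

Otherwise $\theta\le\sqrt{2k/n}$, and (10) and (11) give $\|z_S\|\le Ck\lambda/\sqrt n$. In both cases,

$$\|w''\|\le\lambda/8+Ck^{3/2}\lambda/n.$$

Write $w''=w_1+w_2$, with $\|w_1\|\le\lambda/4$ and $\|w_2\|=(\|w''\|-\lambda/4)_+$. Then $B(v+w_1)\in\mathcal B$, and its distance from $\hat\beta$ is at most $\|w_2\|/\mu$. This proves (i) and (ii). Lemma 7.1 gives $\|\hat\beta\|_0\le Ck$ and $\|\Delta\|\le C\sqrt k\lambda$.

*Step 4: proof of* (iii). Replace $\delta$ by $\delta/(4d)$, which changes $L$ by a bounded factor and permits a union bound over coordinates. By (6) and (11), it suffices to show for a fixed $j$ that $\omega=|(H\Delta)_j|\le\lambda/4$.

Let $a=\Sigma e_j/\Sigma_{j,j}$ and write $X=X^\perp+X_ja^T$. Under either hypothesis, $X^\perp$ is independent of $X_j$. Let $X_j'$ be an independent copy of $X_j$, and put $X'=X^\perp+X_j'a^T$. Let $\hat\beta'=\bar\beta+\Delta'$ be the Lasso for the data $(X',X'\bar\beta+\varepsilon)$.

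Steps 1–3 apply to both data sets. By (7), it is likely that $H$ and its analogue for $X'$ have norm at most $C\sqrt{kL/n}$ on all blocks of size $Ck$. In particular, both solutions are unique. Writing $\Delta=(\hat\beta-\bar\beta_F)-\bar\beta_{F^c}$, a sparse vector minus a fixed one, we see that $\|X\Delta\|\le C\sqrt{nk}\lambda$ is likely. The same holds for $\|X'\Delta'\|$.

Put $u=\Delta-\Delta'$, $Y=X_j'-X_j$, $r=\varepsilon-X\Delta$ and $r'=\varepsilon-X'\Delta'$. Monotonicity of the subdifferential gives $u^T(X^Tr-X'^Tr')\ge0$. Since $r-r'=-X'u+Ya^T\Delta$, this yields

$$\|X'u\|^2\le\|X'u\|\,\|Y\|\,|a^T\Delta|+|a^Tu|\,|Y^Tr| .$$

Optimality gives $|X_j^Tr|\le n\lambda$ and $\Sigma_{j,j}|a^T\Delta|=|(\Sigma\Delta)_j|\le2\lambda+\omega$. As $X_j'$ is independent of $r$, it is likely that $|X_j'^Tr|\le C\sqrt L\|r\|\le n\lambda$ and $\|Y\|\le C\sqrt n$. Since $u$ is $Ck$-sparse, we conclude that $\|u\|\le C(\lambda+\omega)$.

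Next, $X_j$ is independent of $(X^\perp,\Delta')$, and

$$(H\Delta')_j=(\Sigma_{j,j}-\|X_j\|^2/n)\,a^T\Delta'-X_j^TX^\perp\Delta'/n .$$

Here $\|X^\perp\Delta'\|=\|X'\Delta'-X_j'a^T\Delta'\|\le C\sqrt{nk}\lambda$, so it is likely that $|(H\Delta')_j|\le C\kappa$. Altogether,

$$\omega\le|(H\Delta')_j|+|(Hu)_j|\le C\kappa+C\sqrt{kL/n}\,(\lambda+\omega).$$

For $C_0$ large this gives $\omega\le\lambda/4$. □

7.4. *Proof of Corollary 4.1.* Let $b\in\mathcal B$ be closest to $\hat\beta$, and apply Proposition 3.1 to $b$. For $p\ge2$, use $\|\hat\beta-b\|_p\le\|\hat\beta-b\|$. For $p<2$, the vector $\hat\beta-b$ is $Ck$-sparse and has 2-norm at most $C\sqrt k\lambda$. Its $p$-norm is thus at most $Ck^{1/p}\lambda$. □

7.5. *Proof of Theorem 4.2.* Let $e=\mathbf 1_S/\sqrt k$ and $G\sim N(0,I_d)$. Independently, let $(\alpha,\gamma)$ equal $(7/5,1/5)$ or $(1/5,-7/5)$, each with probability $1/2$. Define $\mathbf x$ by

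$$x_1=\gamma\,e^TG,\qquad\mathbf x_S=\alpha G_S,\qquad x_j=G_j\quad(j>k+1).$$

We have $\mathbf E\alpha^2=\mathbf E\gamma^2=1$ and $\mathbf E\alpha\gamma=0$, so $\Sigma=I$. Given $(\alpha,\gamma)$, the vector $\mathbf x$ is Gaussian with covariance at most $2I$. The relevant fourth moment is

$$\mathbf E\alpha^3\gamma=168/625>1/4.$$

Apply Lemma 7.3 with $b=\lambda\mathbf 1_S$, $g^*=\mathbf 1_S$ and $m=\lceil k/L\rceil$. Here $z=\xi-\lambda H\mathbf 1_S$, and (11) holds with $\zeta=0$ and $\Delta^*=-\lambda\mathbf 1_S$. Hence $\|z\|_\infty\le\lambda/8$, and $u=\hat\beta-b$ satisfies $\|u\|\le2\|z_S\|\le\sqrt k\lambda/4$. This proves the first claim.

Now let $n\le k^{3/2}/20$, so that $k\ge C_0^2L^2$. By (6), $\hat\beta$ is the soft thresholding of $\bar\beta+z+w'+w''$. The soft thresholding of $\bar\beta+z+w'$ is $b+z_S$, since $w_S'=0$. Therefore $|u-z_S|\le|w''|$ coordinatewise, and

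$$|(H(u-z_S))_1|\le\eta\|w''\|\le C(k/n)^{3/2}(\sigma+\sqrt k\lambda)\le k^{3/2}\lambda/(20n).$$

Furthermore,

$$(Hz_S)_1=H_{1,S}\xi_S-\sqrt k\lambda\,H_{1,S}H_{S,S}e .$$

Conditioning on $X$ shows that $|H_{1,S}\xi_S|\le C\eta\sigma\sqrt{L/n}\le\lambda/4$ is likely.

It remains to evaluate $H_{1,S}H_{S,S}e$. Put $t_i=e^TG_i$, $P_i=\alpha_i\gamma_it_i$ and $Q_i=\alpha_i^2t_i$. The components of $H_{S,1}$ and $H_{S,S}e$ along $e$ are centered averages, so it is likely that both are $O(\sqrt{L/n})$. Their components orthogonal to $e$ are $-\Gamma^TP/n$ and $-\Gamma^TQ/n$, where $\Gamma$ is an $n\times(k-1)$ standard Gaussian matrix independent of $(P,Q)$. Apply Bernstein's inequality first to the columns of $\Gamma$ and then to $P^TQ$. It is likely that

$$H_{1,S}H_{S,S}e=\frac{(k-1)P^TQ+O(n\sqrt{kL})}{n^2}+O\Big(\frac Ln\Big)=\frac kn\Big(\frac{168}{625}+O\big(\sqrt{L/k}\big)\Big)\ge\frac k{4n}.$$

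Combining these estimates,

$$|\hat\beta_1|\ge|(Hu)_1|-|z_1|-\lambda\ge\frac{k^{3/2}\lambda}{5n}-\frac32\lambda\ge\frac{k^{3/2}\lambda}{10n}.$$

When $n>k^{3/2}/20$, the $p$-norm lower bound follows from the first claim alone. □

7.6. *Proof of Theorem 5.1.* Put $t=\max(\|\Delta\|,\sqrt\ell\lambda)$. We have $|F|\le\ell$, $\|\bar\beta_{F^c}\|_1\le\ell\lambda$ and $\Delta_jg_j\ge|\Delta_j|-2|\bar\beta_j|$. Multiplying $\hat A\Delta=\xi-\lambda g$ by $\Delta$ gives

$$\Delta^T\hat A\Delta+\tfrac34\lambda\|\Delta\|_1\le2\lambda\|\Delta_F\|_1+2\lambda\|\bar\beta_{F^c}\|_1\le4\sqrt\ell\lambda t .$$

In Lemma 7.2 with $S=\varnothing$ and $m=\ell$, we thus have $N(\Delta)\le6t$. Hence $\mu\|\Delta\|^2\le4\sqrt\ell\lambda t+144\eta t^2$, which gives $t\le8\sqrt\ell\lambda/\mu$.

Consequently $H\Delta=w'+w''$, with $\|w'\|_\infty\le96\eta\lambda/\mu\le\lambda/4$ and $\|w''\|\le96\eta\sqrt\ell\lambda/\mu$. The distance bound follows from (6). Since (3) holds with $k=\ell$, the $p$-norm bound follows from Lemma 7.1 as in Section 7.4. □

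7.7. *Proof of Theorem 5.2.* For $l\ge2$, write $X_l=\rho_lX_1+Z_l$ with $Z_l\perp X_1$. Given $X_1$, the numbers $\|X_1\|\rho_l$ are i.i.d. $N(0,1)$. They are independent of the $Z_l$, which are i.i.d. standard Gaussian in $X_1^\perp$.

For an integer $D\le d/16$, let $\mathcal P$ index the $D$ largest values of $|\rho_l|$. A standard normal variable exceeds $c\sqrt{\ln(d/D)}$ in magnitude with probability at least $\sqrt{D/d}$. By Chernoff's bound, with probability at least $1-C/d$,

$$|\rho_l|\ge c\sqrt{\ln(d/D)/n}\qquad\text{for all }l\in\mathcal P.\tag{12}$$

For $J\subset\mathcal P$ with $|J|=k-1$, define

$$v_J=\sum_{l\in J}\operatorname{sgn}(\rho_l)(e_l-\rho_le_1),\qquad Z_J=Xv_J=\sum_{l\in J}\operatorname{sgn}(\rho_l)Z_l .$$

The vector $v_J$ is $k$-sparse, and its first coordinate is $-\sum_{l\in J}|\rho_l|$. From now on we condition on $X_1$ and the $\rho_l$.

(i) Take $D=k-1$ and $v=v_{\mathcal P}$. The lower bound on $\|v\|_p$ follows from (12). We have $(\hat Av)_1=0$ and $(\hat Av)_l=Z_l^TZ_{\mathcal P}/n$ for $l\ge2$. With probability at least $1-C/d$, all these are at most $3/2+C\sqrt{k\ln d/n}\le2$ in magnitude. For $\bar\beta=\lambda v/4$, we get $\|X^T\mathbf y/n\|_\infty\le3\lambda/4$, so $\hat\beta=0$.

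(ii) By scaling, let $\sigma=1$. Take $D=\lceil d^{1-\epsilon}\rceil$ and $\tau^2=\epsilon\ln d/(4n)$. Consider the two priors $\bar\beta=\pm\tau v_J$, with $J$ uniform among the subsets of $\mathcal P$ of size $k-1$. By (12), $\bar\beta_1$ has opposite signs under the two priors, and magnitude at least $c\epsilon k\ln d/n$.

The component of $\mathbf y$ along $X_1$ is pure noise under both priors. Let $P_\pm$ be the laws of the component in $X_1^\perp$, given $X$. Let $Q=N(0,\nu I_{n-1})$, where $\nu=1+(k-1)\tau^2$.

Let $\phi$ be the standard Gaussian density on $X_1^\perp$. Averaged over the $Z_l$, the product $\phi(y-\tau Z_J)\phi(y-\tau Z_{J'})$ is the density at $(y,y)$ of a Gaussian pair with variances $\nu$ and correlation $r=\tau^2|J\cap J'|/\nu\le1/2$. Dividing by the density of $Q$ and integrating gives $(1-r)^{-(n-1)}$. So, for independent $J$ and $J'$,

$$1+\mathbf E\chi^2(P_+,Q)=\mathbf E(1-r)^{-(n-1)}\le\mathbf Ed^{\epsilon|J\cap J'|/2}\le\exp(k^2d^{\epsilon/2}/D)\le\exp(d^{-\epsilon/2}).$$

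The second inequality uses that a hypergeometric variable is dominated in convex order by the corresponding binomial [10, Theorem 4].

By Markov's inequality, $\chi^2(P_+,Q)\le1/25$ with probability at least $1-Cd^{-\epsilon/2}$. Since $Q$ is symmetric, $P_-$ satisfies the same bound. The total variation distance between $P_+$ and $P_-$ is then at most $1/5$. Every estimator therefore misses the sign of $\bar\beta_1$ with probability at least $2/5$ under one of the priors. □

**8. Conclusion.** For $p>2$, the sample size that the Lasso needs depends on how the design and the target are related. The requirement $k^{2-2/p}\ln d$ of [21] is unavoidable in fixed design when $k\le d^{1/2-\epsilon}$. For a fixed target and a sub-Gaussian random design, the sharp requirement is $k\ln d+k^{3/2-1/p}$, and the 1-norm tail of the target plays no role.

Some limitations remain. Assumption 4.1 bounds the noise variance from below, which [21] does not require. We use this only in Lemma 7.4, and without it Step 3 gives Theorem 4.1(i) with an additional term $C\sigma k/n$. Theorem 4.2 concerns the Lasso and is not a minimax bound. Finally, in fixed design we determine the worst-case error of the Lasso for all $k\le d/16$, but the minimax rate over all estimators only for $k\le d^{1/2-\epsilon}$.
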